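# A short proof of Ugarte's classification of special Hermitian metrics on six-dimensional nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ugarte determined which six-dimensional nilmanifolds with invariant complex structure carry SKT, balanced or locally conformal Kähler metrics. We give one short proof of all three classifications, using no classification of nilpotent Lie algebras or of their complex structures. The key step is a coordinate-free proof that the ideal $[\mathfrak g,\mathfrak g]+J[\mathfrak g,\mathfrak g]$ is abelian.

## 1. Introduction

A *complex structure* on a real Lie algebra $\mathfrak g$ is an endomorphism $J$ with $J^2=-1$ and
$$[Jv,Jw]-[v,w]=J([Jv,w]+[v,Jw]).\tag{1}$$
All metrics $g$ are $J$-Hermitian, with fundamental form $\Omega=g(J\cdot,\cdot)$. A metric is

- *pluriclosed* if $\partial\bar\partial\Omega=0$, and *SKT* if in addition $d\Omega\ne0$;
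- *balanced* if $d(\Omega^2)=0$;
- *LCK* if $d\Omega=\theta\wedge\Omega$ for a closed 1-form $\theta$, the Lee form.

We describe a Lie algebra by listing $de^1,\dots,de^6$, writing $12$ or $e^{12}$ for $e^1\wedge e^2$:
$$\begin{aligned}
\mathfrak h_1&=(0,0,0,0,0,0), & \mathfrak h_5&=(0,0,0,0,13+42,14+23),\\
\mathfrak h_2&=(0,0,0,0,12,34), & \mathfrak h_6&=(0,0,0,0,12,13),\\
\mathfrak h_3&=(0,0,0,0,0,12+34), & \mathfrak h_8&=(0,0,0,0,0,12),\\
\mathfrak h_4&=(0,0,0,0,12,14+23), & \mathfrak h_{19}^-&=(0,0,0,12,23,14-35).
\end{aligned}$$
For $\rho\in\{0,1\}$ and $B,D\in\mathbb C$, let $J(\rho,B,D)$ be the complex structure with a basis of $(1,0)$-forms satisfying
$$d\omega^1=d\omega^2=0,\qquad d\omega^3=\rho\,\omega^{12}+\omega^{1\bar1}+B\,\omega^{1\bar2}+D\,\omega^{2\bar2}.$$
Put $J^\pm=J(0,0,\pm1)$. We write $J\cong J'$ if a Lie algebra isomorphism carries $J$ to $J'$.

**Theorem** (Ugarte [U]). *Let $\mathfrak g$ be a six-dimensional real nilpotent Lie algebra.*

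**I.** *A metric on $(\mathfrak g,J)$ is SKT if and only if $J\cong J(\rho,B,D)$ with $2\operatorname{Re}D=\rho+|B|^2$. In particular, if one metric is SKT then all are. The algebras that occur are exactly $\mathfrak h_2,\mathfrak h_4,\mathfrak h_5,\mathfrak h_8$:*

- *for $\rho=0$ the algebra is $\mathfrak h_8$ if $D=0$, and $\mathfrak h_2$ otherwise;*
- *for $\rho=1$ it is $\mathfrak h_5$, $\mathfrak h_4$ or $\mathfrak h_2$ according as $|D|<1$, $|D|=1$ or $|D|>1$.*

**II.** *$\mathfrak g$ has a balanced structure if and only if it is one of $\mathfrak h_1,\dots,\mathfrak h_6,\mathfrak h_{19}^-$. Moreover:*

- *every complex structure on $\mathfrak h_6$ or $\mathfrak h_{19}^-$ admits a balanced metric;*
- *a complex structure on $\mathfrak h_3$ admits one if and only if it is equivalent to $J^-$;*
- *each of $\mathfrak h_2,\mathfrak h_4,\mathfrak h_5$ has complex structures that admit one and complex structures that do not.*

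**III.** *$(\mathfrak g,J)$ has an LCK metric if and only if $\mathfrak g\cong\mathfrak h_1$, or $\mathfrak g\cong\mathfrak h_3$ and $J\cong J^+$. On $\mathfrak h_3$ the Lee form of every LCK metric is nonzero and parallel.*

**IV.** *Let $M=\Gamma\backslash G$ be a compact nilmanifold with Lie algebra $\mathfrak g\not\cong\mathfrak h_1$ and invariant complex structure $J$. Then $(M,J)$ has an SKT, balanced or LCK metric, not necessarily invariant, if and only if $(\mathfrak g,J)$ has one of the same kind.*

In I, for each $\rho$ the free parameters are $(B,y)\in\mathbb C\times\mathbb R$, where $y=\operatorname{Im}D$. For $\rho=1$, the surface $|D|=1$ is Ugarte's ovaloid $(1+|B|^2)^2+4y^2=4$.

### Previous proofs

The proof in [U] starts from Salamon's structure equations [S], which have fourteen complex coefficients. It reduces them to two families with the help of lemmas from [CFU]. It identifies the algebras through Salamon's list of the eighteen that admit complex structures, which rests on the classification of six-dimensional nilpotent Lie algebras. It then tests each condition on a general nine-parameter metric in each family.

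The state of the three classifications is as follows.

- **SKT.** The classification of invariant SKT structures is due to Fino, Parton and Salamon [FPS], who used a longer elimination. In every dimension, nilpotent SKT algebras have $J$-invariant centre [EFV] and are at most 2-step [AN].
- **Balanced.** I know of no proof other than Ugarte's. The refinements [UV, COUV] build on it.
- **LCK.** Sawai [Sa] extended this part to all dimensions. A simplification in [HK] reduces it to the theorem that nilpotent Kähler Lie algebras are abelian. The proof in [OV] uses Dixmier's vanishing theorem and a Dolbeault analogue of it.

### What is new

Only the proof is new, and it concerns dimension six only. Parts I–III are derived from (1), the Jacobi identity and linear algebra. None of the results above is used, and no general metric on $\mathfrak g$ is written in coordinates. Part IV is the usual averaging argument and quotes only Nomizu's theorem.

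The simplification lies in §§2–3. That $\mathfrak a=[\mathfrak g,\mathfrak g]+J[\mathfrak g,\mathfrak g]$ is abelian can be read off from Ugarte's normal forms once they are known. We prove it first, and it replaces both their derivation and Salamon's list. What remains is a pair of commuting operators on $\mathbb R^4$ (§3) or a single 2-form on $\mathbb C^2$ (§4).

Several ingredients are borrowed and reproved here. Lemma 1(a) is Salamon's [S]. Andrada, Barberis and Dotti [ABD] use $\mathfrak a$, with an analogue of Lemma 2, for abelian complex structures. The test on $(x,Jx,y,Jy)$ in §3 follows [EFV], and Guo and Zheng [GZ] study metrics when an abelian ideal of codimension two is assumed. Recognising 2-step algebras by their decomposable exact forms is as in [S, U].

## 2. The abelian ideal

Write $\mathfrak g'=[\mathfrak g,\mathfrak g]$ and $\mathfrak a=\mathfrak g'+J\mathfrak g'$. This is a $J$-invariant ideal. A *complex line* is a subspace $\mathbb Cv=\langle v,Jv\rangle$ with $v\neq0$. Subalgebras and quotients by ideals inherit a complex structure when the subalgebra or ideal is $J$-invariant.

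We use two basic properties of a nilpotent Lie algebra:

- every nonzero ideal contains a nonzero central element;
- if $\mathfrak j\subsetneq\mathfrak i$ are ideals, then $[\mathfrak g,\mathfrak i]+\mathfrak j\subsetneq\mathfrak i$.

Also, for central $z$, identity (1) reads
$$[Jv,Jz]=J[v,Jz].\tag{2}$$

**Lemma 1.** *Let $\mathfrak g\ne0$ be nilpotent, of any dimension, with a complex structure.*

(a) *$\mathfrak a\ne\mathfrak g$.*

(b) *An ideal $L$ that is a complex line is central.*

*Proof.* (a) Let $\mathfrak c$ be the last term of the lower central series $\mathfrak g\supset\mathfrak g'\supset\cdots$ with $\mathfrak c+J\mathfrak c=\mathfrak g$, and put $\mathfrak d=[\mathfrak g,\mathfrak c]$. By (1), $[J\mathfrak c,J\mathfrak c]\subset\mathfrak d+J\mathfrak d$. Hence $\mathfrak a\subset\mathfrak d+J\mathfrak d\ne\mathfrak g$.

(b) Write $L=\mathbb Cz$ with $z$ central. Then $[\mathfrak g,L]=[\mathfrak g,Jz]$ is a proper subspace of $L$, and it is $J$-invariant by (2). So it is zero. ∎

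From now on $\mathfrak g$ is nilpotent of dimension six.

**Lemma 2.** *The ideal $\mathfrak a$ is abelian.*

*Proof.* Suppose not. By Lemma 1, $\dim\mathfrak a=4$. By Lemma 1 applied to $\mathfrak a$, the space $L=\mathfrak a'+J\mathfrak a'$ is a complex line and is central in $\mathfrak a$. The centre of a nonabelian Lie algebra has codimension at least two, so $L$ is the whole centre of $\mathfrak a$. It is therefore an ideal of $\mathfrak g$.

Lemma 1(b), applied in $\mathfrak g$ and in $\mathfrak g/L$, gives $[\mathfrak g,L]=0$ and $[\mathfrak g,\mathfrak a]\subset L$. The Jacobi identity then gives $[\mathfrak g',\mathfrak a]=0$. Thus $\mathfrak g'\subset L$, and so $\mathfrak a\subset L$, a contradiction. ∎

By Lemma 1(a), either $\dim\mathfrak a=4$ or $\dim\mathfrak a\le2$.

## 3. The case $\dim\mathfrak a=4$

Choose any $x\notin\mathfrak a$, so that $\mathfrak g=\mathbb Cx\oplus\mathfrak a$. Put
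$$S=\operatorname{ad}x|_{\mathfrak a},\qquad T=\operatorname{ad}(Jx)|_{\mathfrak a},\qquad W=[\mathfrak g,\mathfrak a]=S\mathfrak a+T\mathfrak a .$$
Since $[x,Jx]$ lies in the abelian ideal $\mathfrak a$, we have $ST=TS$. Also $\mathfrak g'=W+\mathbb R[x,Jx]$ has dimension at least two, so the ideal $W$ is nonzero. Choose a nonzero central element $z\in W$ and put $u=SJz$. By (2), $TJz=Ju$.

**Lemma 3.** *One of the following holds.*

(i) *$\mathbb Cz$ is central and contains $W$.*

(ii) *The vectors $z,Jz,u,Ju$ form a basis of $\mathfrak a$, we have $W=\langle z,u,Ju\rangle$, and for some real $r\ne0$ the operators act by*
$$\begin{array}{c|cccc} & z& Jz& u& Ju\\ \hline S&0&u&rz&0\\ T&0&Ju&0&rz\end{array}$$

*Proof.* If $u\in\mathbb Cz$, then $\mathbb Cz$ is an ideal. Lemma 1(b), applied in $\mathfrak g$ and in $\mathfrak g/\mathbb Cz$, gives (i).

Otherwise $z,Jz,u,Ju$ is a basis of $\mathfrak a$, and $W=\langle z,u,Ju\rangle$ because $W\ne\mathfrak a$. The space $U=[\mathfrak g,W]+\mathbb Rz\subsetneq W$ has dimension at most two and contains $z$ but not $Jz$. Hence $U\cap JU=0$. By (1),
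$$TJu-Su=J(Tu+SJu).$$
The left side is in $U$ and the right side is in $JU$, so both vanish. Moreover $SJu=STJz=TSJz=Tu$. Therefore
$$Tu=SJu=0,\qquad Su=TJu=:w.$$
Here $w\ne0$, since otherwise $W=\mathbb Cu$. Write $w=pu+qJu+rz$. Then $pw=Sw=TSJu=0$ and $qw=Tw=STu=0$. So $w=rz$. ∎

**Proposition 4.** *If $\dim\mathfrak a=4$, then no metric is pluriclosed or LCK, and a balanced metric exists if and only if $\mathfrak g\cong\mathfrak h_{19}^-$.*

*Proof.* **Pluriclosed metrics.** The 3-form $c=-d\Omega(J\cdot,J\cdot,J\cdot)$ satisfies $dc=2i\partial\bar\partial\Omega$ and
$$c(v_1,v_2,v_3)=\sum_{\rm cyclic}g([Jv_1,Jv_2],v_3).$$
It restricts to zero on $\mathfrak a$, and for $a,b\in\mathfrak a$,
$$c(x,a,b)=g(TJa,b)-g(TJb,a),\qquad c(Jx,a,b)=g(SJb,a)-g(SJa,b).$$
So for $y\in\mathfrak a$,
$$\begin{aligned}
dc(x,Jx,y,Jy)&=\sum_{v=y,\,Jy}\big(c(x,Tv,Jv)-c(Jx,Sv,Jv)\big)\\
&=\sum_{v=y,\,Jy}\big(|Sv|^2+|Tv|^2+g(SJSv+TJTv,\,Jv)\big).
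\end{aligned}$$
In case (i) take any noncentral $y\in\mathfrak a$, and in case (ii) take $y=z$. In both cases $SJS$ and $TJT$ vanish on $\mathbb Cy$, while $S$ and $T$ do not both vanish there. The sum is then positive, so the metric is not pluriclosed.

**LCK metrics.** Suppose $d\Omega=\theta\wedge\Omega$. On the abelian algebra $\mathfrak a$ this says $\theta\wedge\Omega=0$. Since $\Omega|_{\mathfrak a}$ has rank four, $\theta|_{\mathfrak a}=0$. For $v\in\mathfrak g$ and $a,b\in\mathfrak a$ the equation now gives
$$-\Omega([v,a],b)-\Omega(a,[v,b])=\theta(v)\,\Omega(a,b).$$
So $\theta(v)$ is an eigenvalue of the nilpotent operator that $\operatorname{ad}v$ induces on $\Lambda^2\mathfrak a^*$. Hence $\theta=0$ and $d\Omega=0$. The metric is then pluriclosed, which we have excluded.

**Balanced metrics.** Let $v_j,Jv_j$ $(j=1,2,3)$ be an orthonormal basis with $v_2,v_3\in\mathfrak a$. All 5-forms are closed because $\operatorname{tr}\operatorname{ad}=0$. So for every 1-form $\alpha$,
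$$\alpha\wedge d(\Omega^2)=d\alpha\wedge\Omega^2=\tfrac13\sum_j d\alpha(v_j,Jv_j)\,\Omega^3=-\tfrac13\,\alpha([v_1,Jv_1])\,\Omega^3 .$$
Any $x\notin\mathfrak a$ can serve as $v_1$ for some metric. Thus a balanced metric exists if and only if $[x,Jx]=0$ for some $x\notin\mathfrak a$.

Given such an $x$, we have $\mathfrak g'=W$. Case (i) would force $\mathfrak a\subset\mathbb Cz$, so (ii) holds. In the basis $(e_1,\dots,e_6)=(x,Jz,Jx,-u,Ju,rz)$ the nonzero brackets are
$$[e_1,e_2]=-e_4,\quad [e_2,e_3]=-e_5,\quad [e_1,e_4]=-e_6,\quad [e_3,e_5]=e_6 .$$
This is $\mathfrak h_{19}^-$.

Conversely, let $\mathfrak g\cong\mathfrak h_{19}^-$ and take any $x\notin\mathfrak a$. The centre is one-dimensional, so (ii) holds. Since $\dim\mathfrak g'=3$, we have $[x,Jx]\in W$. For $a\in\mathfrak a$,
$$[x+a,J(x+a)]=[x,Jx]+(SJ-T)a.$$
The operator $SJ-T$ sends $z,Jz,Ju$ to $u,-Ju,-2rz$, which span $W$. So the bracket vanishes for a suitable $a$. ∎

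## 4. The case $\dim\mathfrak a\le2$

By Lemma 1(b), $\mathfrak g'$ lies in a central complex line $L$. Put $V=\mathfrak g/L$. All forms on $V$ are closed, and $P=d\mathfrak g^*$ lies in $\Lambda^2V^*$.

Choose a basis $\omega^1,\omega^2,\omega^3$ of $(1,0)$-forms with $\omega^1,\omega^2$ vanishing on $L$. The pair $(\mathfrak g,J)$ is determined by one 2-form on $V$,
$$\sigma=d\omega^3=\rho\,\omega^{12}+\mu,\qquad \mu\text{ of type }(1,1).$$

If $\mu=0$, we may take $\rho=0$ or $1$, and $\mathfrak g$ is $\mathfrak h_1$ or $\mathfrak h_5$.

If $\mu\ne0$, polarization gives a $(1,0)$-vector $Z_1$ of $V$ with $\mu(Z_1,\bar Z_1)\ne0$. Choose a $(1,0)$-vector $Z_2\ne0$ with $\mu(Z_2,\bar Z_1)=0$. In the dual basis $\mu$ has no $\omega^{2\bar1}$ term. Rescaling $\omega^3$ and then $\omega^2$ gives the equations of $J(\rho,B,D)$. With $\nu=\omega^{12\bar1\bar2}$ we then have
$$\mu^2=-2D\,\nu,\qquad \mu\wedge\bar\mu=(2\operatorname{Re}D-|B|^2)\,\nu.\tag{3}$$

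**Lemma 5.** *If $\rho=B=0$ and $D$ is real, the algebra underlying $J(\rho,B,D)$ is $\mathfrak h_8$ for $D=0$ and $\mathfrak h_3$ for $D\ne0$. In all other cases, with $s=\rho-|B|^2+2\operatorname{Re}D$, it is*
$$\mathfrak h_2\ \text{ if } |s|<2|D|,\qquad \mathfrak h_4\ \text{ if } |s|=2|D|\neq0,\qquad \mathfrak h_5\ \text{ if } |s|>2|D|,\qquad \mathfrak h_6\ \text{ if } s=D=0 .$$

*Proof.* The algebra is determined by the subspace $P=\{\lambda\sigma+\bar\lambda\bar\sigma:\lambda\in\mathbb C\}$ of $\Lambda^2V^*$. Comparing coefficients, $\dim P=1$ exactly when $\rho=B=0$ and $D$ is real. Then $P$ is spanned by $i\sigma$, which has rank two if $D=0$ and rank four otherwise.

Now let $\dim P=2$. By (3),
$$(\lambda\sigma+\bar\lambda\bar\sigma)^2=2Q(\lambda)\,\nu,\qquad Q(\lambda)=s|\lambda|^2-2\operatorname{Re}(D\lambda^2).$$
The real quadratic form $Q$ has eigenvalues $s\pm2|D|$. A real or complex 2-form with square zero is decomposable. We can therefore choose a basis $\alpha,\beta$ of $P$ as follows.

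- If $Q$ is indefinite, take $\alpha^2=\beta^2=0\ne\alpha\wedge\beta$. Then $\alpha=e^{12}$ and $\beta=e^{34}$.
- If $Q$ has rank one, take $\alpha^2=\alpha\wedge\beta=0\ne\beta^2$. Then $\alpha=e^{12}$ and $\beta=e^{14}+e^{23}$.
- If $Q$ is definite, take $\alpha^2=\beta^2\ne0=\alpha\wedge\beta$. Then $(\alpha+i\beta)^2=0$, so $\alpha+i\beta=(e^1+ie^2)\wedge(e^3+ie^4)$.
- If $Q=0$, then $\alpha,\beta$ are decomposable with a common factor, so $\alpha=e^{12}$ and $\beta=e^{13}$.

The $e^j$ are independent, by the nonzero product in the first three cases and by the independence of $\alpha,\beta$ in the last. We obtain $\mathfrak h_2,\mathfrak h_4,\mathfrak h_5,\mathfrak h_6$ respectively. ∎

The eight algebras of §1 are pairwise nonisomorphic. They are distinguished by the dimension of $d\mathfrak g^*$ and the number of lines in it spanned by forms of square zero.

Now take a metric. Adding a combination of $\omega^1,\omega^2$ to $\omega^3$ does not change $\sigma$, so we may assume that $\omega^3=\xi+i\eta$ vanishes on $L^\perp$. After scaling the metric,
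$$\Omega=\Omega_0+\tfrac i2\,\omega^{3\bar3}=\Omega_0+\xi\wedge\eta,$$
where $\Omega_0$ is a positive $(1,1)$-form on $V$. Every such $\Omega_0$ occurs.

**Proposition 6.** *The metric is*

- *Kähler if and only if $\sigma=0$;*
- *balanced if and only if $\sigma\wedge\Omega_0=0$;*
- *pluriclosed if and only if $\mu\wedge\bar\mu=\rho\,\nu$;*
- *LCK if and only if $\sigma$ is a complex multiple of $\Omega_0$, and then $\theta$ is parallel.*

*Proof.* The first two claims follow from
$$d\Omega=d\xi\wedge\eta-\xi\wedge d\eta,\qquad d(\Omega^2)=2\,\Omega_0\wedge d\Omega .$$
For the third, $\bar\partial\omega^{3\bar3}=\mu\wedge\omega^{\bar3}-\rho\,\omega^{3\bar1\bar2}$. Since $\rho^2=\rho$, this gives $\partial\bar\partial\omega^{3\bar3}=\mu\wedge\bar\mu-\rho\,\nu$.

For the last, write $\theta=\theta_0+p\xi+q\eta$ with $\theta_0\in V^*$. Comparing components, $d\Omega=\theta\wedge\Omega$ means
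$$\theta_0=0,\qquad d\xi=q\,\Omega_0,\qquad d\eta=-p\,\Omega_0 .$$
The last two equations say $\sigma=(q-ip)\Omega_0$, and together the three imply $d\theta=0$. The vector dual to $\theta$ lies in $L$, so it is central. It is orthogonal to $\mathfrak g'$ because $d\theta=0$. Every term of Koszul's formula for its covariant derivative therefore vanishes. ∎

## 5. Proof of the theorem

**Part I.** By Proposition 4, a pluriclosed metric requires $\dim\mathfrak a\le2$. If $\mu=0$, Proposition 6 shows that a pluriclosed metric has $\sigma=0$, so $\mathfrak g$ is abelian and the metric is Kähler.

If $\mu\ne0$, no metric is Kähler. By (3) and Proposition 6, a metric is pluriclosed exactly when $2\operatorname{Re}D=\rho+|B|^2$. Then $s=2\rho$, and the first case of Lemma 5 occurs only for $\rho=B=D=0$. Lemma 5 gives the stated algebras. All four occur with $B=0$ and $D=\rho/2+iy$.

**Part II.** Every complex structure on $\mathfrak h_{19}^-$ has $\dim\mathfrak a=4$, because $\dim\mathfrak g'=3$. By Proposition 4, all of these admit balanced metrics, and no other structure with $\dim\mathfrak a=4$ does.

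Every complex structure on $\mathfrak h_3$ has $\dim\mathfrak a=2$, because $\dim\mathfrak g'=1$. The same holds on $\mathfrak h_6$, where $\mathfrak g'$ is central and two-dimensional. Indeed, if $\dim\mathfrak a=4$ there, the nonzero space $W=[\mathfrak g,J\mathfrak g']\subset\mathfrak g'$ would be $J$-invariant by (2). This would force $W=\mathfrak g'=\mathfrak a$, a contradiction.

It remains to treat $\dim\mathfrak a\le2$, where $\mathfrak g$ is one of $\mathfrak h_1,\dots,\mathfrak h_6,\mathfrak h_8$. If $\mu=0$, every metric is balanced. Otherwise $J\cong J(\rho,B,D)$. Up to scale, the positive $(1,1)$-forms on $V$ are
$$\Omega_0=i(\omega^{1\bar1}+k\,\omega^{1\bar2}+\bar k\,\omega^{2\bar1}+t\,\omega^{2\bar2}),\qquad t>|k|^2,$$
and $\sigma\wedge\Omega_0=i(B\bar k-D-t)\,\nu$. So a balanced metric exists if and only if $B\bar k-D$ is real and greater than $|k|^2$ for some $k\in\mathbb C$. In particular:

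- if $B=0$, one exists if and only if $D$ is real and negative;
- if $D=0\ne B$, one exists, by taking $k=B/2$.

Now apply Lemma 5.

- On $\mathfrak h_8$ we have $B=D=0$, so there is no balanced metric.
- On $\mathfrak h_3$, rescaling $\omega^2$ gives $J^+$ or $J^-$, and only $J^-$ admits one.
- On $\mathfrak h_6$ we have $D=0$ and $|B|^2=\rho=1$, so one always exists.
- The structures $J(1,0,D)$ with $D=-1,-\frac14,-\frac18$ lie on $\mathfrak h_2,\mathfrak h_4,\mathfrak h_5$ respectively and admit one. Those with $D=i,\frac i2,\frac i4$ lie on the same three algebras and do not.

**Part III.** By Propositions 4 and 6, an LCK metric exists exactly when $\dim\mathfrak a\le2$ and $\sigma$ is a complex multiple of a positive $(1,1)$-form on $V$. If $\sigma=0$, the algebra is $\mathfrak h_1$. Otherwise, diagonalising that form and rescaling $\omega^3$ gives $\sigma=\omega^{1\bar1}+\omega^{2\bar2}$, which is $J^+$ on $\mathfrak h_3$. Conversely, $i\sigma$ is positive for $J^+$. The Lee form is parallel by Proposition 6, and it is nonzero because $\sigma\ne0$.

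**Part IV.** Metrics on $\mathfrak g$ descend to $M$. For the converse we average, following [Be, FG, U].

Write a form $\alpha$ on $M$ in an invariant coframe. Let $\alpha^{\rm av}$ be the invariant form obtained by replacing each coefficient by its mean with respect to an invariant volume form. Invariant vector fields are divergence-free, since $\operatorname{tr}\operatorname{ad}=0$. So $(df)^{\rm av}=0$ for functions $f$, and averaging commutes with $d$. It also preserves bidegree and positivity, and commutes with multiplication by invariant forms.

If $\Omega$ is SKT, then $\Omega^{\rm av}$ is pluriclosed. Since $\mathfrak g$ is not abelian, the proof of Part I shows that $\Omega^{\rm av}$ is SKT.

If $\Omega$ is balanced, then $\Phi=(\Omega^2)^{\rm av}$ is closed, and we take its square root as in [Mi]. The formula $h(\omega,\omega')\,\mathrm{vol}=i\,\omega\wedge\bar\omega'\wedge\Phi$ defines a positive definite Hermitian form on invariant $(1,0)$-forms, and $h$ determines $\Phi$. If $\omega^1,\omega^2,\omega^3$ are $h$-orthonormal, then $(i\sum\omega^{j\bar j})^2$ yields a positive multiple of $h$, so it is a positive multiple of $\Phi$. Thus $i\sum\omega^{j\bar j}$ is balanced.

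If $\Omega$ is LCK, we use Nomizu's theorem [N]: every closed form on a compact nilmanifold is cohomologous to an invariant one. Choose $f$ so that $\theta'=\theta+df$ is invariant. Then $d(e^f\Omega)=\theta'\wedge e^f\Omega$, and averaging shows that $(e^f\Omega)^{\rm av}$ is LCK. ∎

## 6. The two applications in [U]

**Instability on $\mathfrak h_2$.** By Lemma 5, $J(1,0,-1+iy)$ lies on $\mathfrak h_2$ for every real $y$. The two null lines of $Q$ vary smoothly with $y$, so the bases in Lemma 5 can be chosen smoothly near $y=0$. This gives a deformation of complex structures on a fixed nilmanifold. By the case $B=0$ in Part II, together with Part IV, a balanced metric exists only at $y=0$.

**Bismut holonomy.** By [FG, Theorem 4.1] and [FPS, Proposition 6.1], $(M,J)$ has a metric whose Bismut connection has restricted holonomy in $\mathrm{SU}(3)$ if and only if it has a balanced metric. As in [U], Parts II and IV therefore settle that question too.

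## References

[ABD] A. Andrada, M. L. Barberis, I. G. Dotti, *Classification of abelian complex structures on 6-dimensional Lie algebras*, arXiv:0908.3213.

[AN] R. M. Arroyo, M. Nicolini, *SKT structures on nilmanifolds*, arXiv:2201.12167.

[Be] F. A. Belgun, *On the metric structure of non-Kähler complex surfaces*, Math. Ann. 317 (2000), 1–40.

[CFU] L. A. Cordero, M. Fernández, L. Ugarte, *Pseudo-Kähler metrics on six-dimensional nilpotent Lie algebras*, J. Geom. Phys. 50 (2004), 115–137.

[COUV] M. Ceballos, A. Otal, L. Ugarte, R. Villacampa, *Invariant complex structures on 6-nilmanifolds: classification, Frölicher spectral sequence and special Hermitian metrics*, J. Geom. Anal. 26 (2016), 252–286.

[EFV] N. Enrietti, A. Fino, L. Vezzoni, *Tamed symplectic forms and SKT metrics*, arXiv:1002.3099.

[FG] A. Fino, G. Grantcharov, *Properties of manifolds with skew-symmetric torsion and special holonomy*, Adv. Math. 189 (2004), 439–450.

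[FPS] A. Fino, M. Parton, S. Salamon, *Families of strong KT structures in six dimensions*, Comment. Math. Helv. 79 (2004), 317–340.

[GZ] Y. Guo, F. Zheng, *Hermitian geometry of Lie algebras with abelian ideals of codimension 2*, arXiv:2212.04887.

[HK] K. Hasegawa, Y. Kamishima, *Locally conformally Kähler structures on homogeneous spaces*, arXiv:1101.3693.

[Mi] M. L. Michelsohn, *On the existence of special metrics in complex geometry*, Acta Math. 149 (1982), 261–295.

[N] K. Nomizu, *On the cohomology of compact homogeneous spaces of nilpotent Lie groups*, Ann. of Math. 59 (1954), 531–538.

[OV] L. Ornea, M. Verbitsky, *Twisted Dolbeault cohomology of nilpotent Lie algebras*, arXiv:1905.02806.

[S] S. Salamon, *Complex structures on nilpotent Lie algebras*, J. Pure Appl. Algebra 157 (2001), 311–333.

[Sa] H. Sawai, *Locally conformal Kähler structures on compact nilmanifolds with left-invariant complex structures*, Geom. Dedicata 125 (2007), 93–101.

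[U] L. Ugarte, *Hermitian structures on six-dimensional nilmanifolds*, Transform. Groups 12 (2007), 175–202; arXiv:math/0411254.

[UV] L. Ugarte, R. Villacampa, *Balanced Hermitian geometry on 6-dimensional nilmanifolds*, Forum Math. 27 (2015), 1025–1070.
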